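\documentclass[twoside,12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Elliptic systems with natural growth and no solution]
{Nonexistence of weak solutions for elliptic systems with natural growth and sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth elliptic system with natural growth in the gradient may have no weak solution, although it satisfies the sign condition and has an ordered pair of sub- and supersolutions. This happens for two equations in every bounded domain of dimension $n\geq3$. Hence neither the existence theory nor the degree theory of the scalar case extends to systems.
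\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^n$ and consider the system of $m$ equations
\begin{equation}\label{eq:sys}
\begin{cases}
-\Delta u+H(x,u,\nabla u)=f&\text{in $\Omega$}\,,\\
u=0&\text{on $\partial\Omega$}\,,
\end{cases}
\end{equation}
where $f\in L^\infty(\Omega;\R^m)$ and the Carath\'eodory function $H$ satisfies the natural growth condition and the sign condition:
\begin{enumerate}
\item[$(h_1)$] $|H(x,s,\xi)|\leq\beta(1+|\xi|^2)$ \emph{for some $\beta>0$};
\item[$(h_2)$] $H(x,s,\xi)\cdot s\geq0$.
\end{enumerate}
A \emph{weak solution} is a function $u\in W^{1,2}_0(\Omega;\R^m)$ which solves the system in the sense of distributions.

Condition $(h_2)$ gives \emph{a priori} estimates in $W^{1,2}_0\cap L^\infty$ for the usual approximations of~\eqref{eq:sys}. When $m=1$ such estimates imply existence, by the results of Boccardo, Murat and Puel~\cite{BMP} and of Bensoussan, Boccardo and Murat~\cite{BBM}. Degiovanni and Pluda~\cite{DP} refined this principle into a degree theory, in which the solutions lying between two bounded obstacles have total index one, and deduced a multiplicity theorem from it.

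When $m\geq2$, the question whether $(h_1)$ and $(h_2)$ imply existence goes back to the work of Frehse~\cite{F83} and Landes~\cite{L89}. The answer is positive for $n=2$ (see~\cite{BeckF} and the references therein). In higher dimensions the known results require something more: a smallness condition as in~\cite{HW}, restrictions on the angle between $H$ and $u$ \cite{L89,L00}, a triangular structure~\cite{BF,M}, or a special coupling~\cite{BO}. The counterexamples of~\cite{F73,BeckF} exhibit irregular solutions and do not concern existence. To our knowledge the question has remained open for every $n\geq3$. We answer it in the negative.

\begin{thm}\label{thm:main}
Let $n\geq3$. There exist $\beta>0$ and two functions $H_1,H_2$ of class $C^\infty$ on $\R^n\times\R^2\times(\R^n)^2$ such that
\begin{gather*}
0\leq H_1(x,s,\xi)\leq\beta(1+|\xi_2|^2)\,,\qquad
0\leq H_2(x,s,\xi)\leq\beta(1+|\xi_1|^2)\,,\\
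H_1(x,s,\xi)=H_2(x,s,\xi)=0\qquad\text{whenever $\min\{s_1,s_2\}\leq0$}\,,
\end{gather*}
and such that the system
\[
-\Delta u_1+H_1(x,u,\nabla u)=1\,,\qquad
-\Delta u_2+H_2(x,u,\nabla u)=1
\]
has no weak solution $u\in W^{1,2}_0(\Omega;\R^2)$.
\end{thm}

Here the sign condition holds even componentwise. Moreover, if $\omega\in W^{1,2}_0(\Omega)$ solves $-\Delta\omega=1$, then $0$ is a subsolution and $\omega$ a supersolution of each equation, whatever the other component is. Adding uncoupled equations gives the same conclusion for every $m\geq2$. By the results recalled above, neither the number of equations nor the dimension can be lowered.

With one more equation, we can take the gradient term of the special form studied in~\cite{DP}.

\begin{thm}\label{thm:quad}
Let $n\geq3$. There exist bounded Carath\'eodory functions $B,g:\Omega\times\R^3\to\R^3$, of class $C^\infty$ in $s$ and with $B_l(x,s)\,s_l\geq0$ for $l=1,2,3$, such that
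\[
-\Delta u+B(x,u)|\nabla u|^2=g(x,u)
\]
has no weak solution $u\in W^{1,2}_0(\Omega;\R^3)$.
\end{thm}

This $B$ is only measurable in $x$. We do not know whether it can be chosen continuous.

\begin{rem}
Let $H$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[$(a)$] The associated variational inequality on the convex set $\{-1\leq u_l\leq\|\omega\|_\infty+1\}$ has no solution either. Indeed, the competitors $u_l^+$ and $\min\{u_l,\omega\}$ show that a solution satisfies $0\leq u_l\leq\omega$, so that it solves the system. Thus no index for systems can have both the existence and the normalization property of~\cite[Section~5]{DP}.
\item[$(b)$] Where $H\neq0$, both $H$ and $s$ lie in the closed positive quadrant, and a linear change of the unknown maps this quadrant into an arbitrarily narrow cone. Thus, for every $\gamma\in\,]0,\pi/2[$, existence still fails if $(h_2)$ is strengthened to $H\cdot s\geq|H|\,|s|\cos\gamma$.
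\end{enumerate}
\end{rem}

To prove Theorem~\ref{thm:main} we build a sequence of systems, each with exactly one solution. Each system is obtained from the previous one by a modification on a very thin set of values of $(x,u,\nabla u)$, and unique continuation shows that no further solution appears. The nonlinearities converge to a smooth limit, while the Laplacians of the solutions concentrate on a hyperplane. Two ingredients are classical. Removing a fixed point by moving it along a noncompact path is an idea of Kakutani~\cite{Ka} and Klee~\cite{Kl}, and our sources live on balls of the critical size of Cioranescu and Murat~\cite{CM}.

Sections~\ref{s:pot} and~\ref{s:conc} contain the preliminaries and the construction of the sources, and Section~\ref{s:one} contains the inductive step. The two theorems are proved in the last two sections.

\section{Potentials and harmonic functions}\label{s:pot}

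From now on $n\geq3$. We set
\[
D=\{|x|<2n\}\,,\quad K=\{|x|\leq n\}\,,\quad
D_1=D\cap\{x_n>0\}\,,\quad D_2=D\cap\{x_n<0\}\,.
\]
Both theorems are invariant under translations and under the rescalings $u(x)\mapsto a^{-2}u(ax)$, so we may suppose that $\overline D\subseteq\Omega$. For $l\in\{1,2\}$ we write $l'=3-l$. We put $Jv=(v,\nabla v)$ and denote by $z=(s,\xi)$ the points of $\R\times\R^n$. We also fix a smooth function $\psi:\R\to[0,1]$ which equals $1$ on $]-\infty,1]$ and $0$ on $[2,+\infty[$. The letters $c,C$ denote positive constants depending only on $n$ and $\Omega$.

The Green function $G$ of $\Omega$ satisfies, for $x,y\in\overline D$,
\begin{equation}\label{eq:G}
\begin{gathered}
c\,|x-y|^{2-n}\leq G(x,y)\leq C\,|x-y|^{2-n}\,,\\
\bigl|\nabla_x\bigl(G(x,y)-c_n|x-y|^{2-n}\bigr)\bigr|\leq C\,,
\end{gathered}
\end{equation}
where $c_n|x|^{2-n}$ is the fundamental solution. We write $G\sigma$ for the potential of a function or measure $\sigma$ carried by $K$. Functions in $L^p(K)$ are extended by zero. The following facts are standard.
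\begin{itemize}
\item If $v\in W^{1,2}_0(\Omega)$ and $-\Delta v=\sigma\in L^1(K)$, then $v=G\sigma$, and the equation can be tested with any function in $W^{1,2}_0(\Omega)\cap L^\infty(\Omega)$.
\item $\|G\sigma\|_{W^{1,1}(D)}\leq C\|\sigma\|_1$.
\item If $(\sigma_j)$ is bounded in $L^\infty(K)$, then a subsequence of $(G\sigma_j)$ converges in $C^1(\overline D)$ and in $W^{1,2}_0(\Omega)$.
\end{itemize}

\begin{lem}\label{lem:cap}
Let $v\in W^{1,2}_0(\Omega)$ satisfy $-\Delta v=\sigma\in L^1(K)$, where $\sigma\geq0$ and $\sigma=0$ a.e.\ on $\{v\geq a\}$ for some $a>0$. Then $0\leq v\leq a$.
\end{lem}

\begin{proof}
We have $v=G\sigma\geq0$. For the upper bound, test the equation with $\min\{(v-a)^+,1\}$.
\end{proof}

\begin{lem}\label{lem:grad}
Let $\nu=\pm(0,\dots,0,1)$ and let $\sigma\in L^1(K)$ be nonnegative and vanish on $\{y\cdot\nu\geq0\}$. If $x\in D$ and $x\cdot\nu\geq r>0$, then for every $R>0$
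\[
-\nu\cdot\nabla G\sigma(x)\geq c\,rR^{-n}\int_{\{|y-x|\leq R\}}\sigma\,dy-C\|\sigma\|_1\,.
\]
\end{lem}

\begin{proof}
If $y\cdot\nu<0$, then $-\nu\cdot\nabla_x|x-y|^{2-n}\geq(n-2)\,r\,|x-y|^{-n}$. Now use~\eqref{eq:G}.
\end{proof}

Given $M\geq1$, which will be fixed in Proposition~\ref{prop:src}, let $\mathcal H_l$ be the set of harmonic functions $h$ on $D_l$ with $|h|\leq2M$. It is compact in $C^1_{loc}(D_l)$, and convergence in $\mathcal H_l$ implies convergence in $L^1(D_l)$. If
\[
I=\{(1-t)V_0+tV_1:\ 0\leq t\leq1\}
\]
is a segment of $C^1$ functions, possibly reduced to one point, we set
\[
d_I(x,z)=\min_{V\in I}|z-JV(x)|\,.
\]

\begin{lem}\label{lem:uc}
Let $I$ be a segment of harmonic functions on $D_l$ and let $h\notin I$ be harmonic on $D_l$. Then $d_I(x,Jh(x))>0$ for a.e.\ $x\in D_l$. Moreover, if $\mathcal C\subseteq\mathcal H_l$ is compact and disjoint from $I$, then
\[
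\lim_{\delta\to0}\ \sup_{h\in\mathcal C}\,
\bigl|\{x\in D_l:\ d_I(x,Jh(x))\leq\delta\}\bigr|=0\,.
\]
\end{lem}

\begin{proof}
Put $p=h-V_0$ and $q=V_1-V_0$. Suppose that $Jp(x)=t(x)Jq(x)$, with $t(x)\in[0,1]$, on a set $Z$ of positive measure. If $q\equiv0$, then $p\equiv0$ by analyticity. Otherwise, the analytic field $q\nabla p-p\nabla q$ vanishes on $Z$, hence on $D_l$. Then $p=tq$ with $t$ constant, first on a ball where $q\neq0$ and then on all of $D_l$. Evaluating at a point of $Z$ where $q\neq0$, we find $t\in[0,1]$. In both cases $h\in I$, which is excluded.

If $h_j\to h$ in $\mathcal C$ and $\delta_j\to0$, it follows that for a.e.\ $x$ we have $d_I(x,Jh_j(x))>\delta_j$ for large $j$. This gives the second assertion.
\end{proof}

The next lemma provides a cut-off function which is almost constant in $x$ along \emph{every} element of $\mathcal H_l$.

\begin{lem}\label{lem:slow}
Let $E\subseteq D_l$ be compact and let $\varepsilon>0$. There exists a smooth function $\lambda:\R\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[\varepsilon,+\infty[$, such that
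\[
\min_{0\leq t\leq1}\int_E\bigl|\lambda(|Jh|)-t\bigr|\,dx\leq\varepsilon
\qquad\text{for every $h\in\mathcal H_l$}\,.
\]
\end{lem}

\begin{proof}
Fix an integer $N\geq(|E|+1)/\varepsilon$. For every $a>0$ there exists $b\in\,]0,a[$ such that, for $h\in\mathcal H_l$,
\[
\bigl|\{x\in E:\ |Jh(x)|\leq b\}\bigr|\geq\frac1N
\quad\Longrightarrow\quad\max_E|Jh|<a\,.
\]
This follows from Lemma~\ref{lem:uc} with $I=\{0\}$ and $\mathcal C=\{h:\max_E|Jh|\geq a\}$. Choose $\varepsilon=a_0>a_1>\dots>a_N>0$ so that the implication holds for each pair $(a,b)=(a_{q-1},a_q)$. Let $\lambda:\R\to[0,1]$ be smooth and nonincreasing, with $\lambda(a_q)=q/N$ for all $q$.

Given $h$, let $q$ be the largest index in $\{1,\dots,N\}$ such that $|\{x\in E:|Jh|\leq a_q\}|\geq1/N$, and let $q=0$ if there is none. Then $\lambda(|Jh|)\geq(q-1)/N$ on $E$, while $\lambda(|Jh|)\leq(q+1)/N$ outside a subset of $E$ of measure at most $1/N$. Hence $t=q/N$ has the required property.
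\end{proof}

\section{Concentrating sources with natural growth}\label{s:conc}

Let $Q=[0,1[^{\,n-1}\times\{0\}$, endowed with the $(n-1)$-dimensional measure $dy$. For an integer $t\geq0$ and $y\in Q$, let $Z(t,y)$ be the center of the dyadic subcube of $Q$ of side $2^{-t}$ which contains $y$. Extend $Z(\cdot,y)$ affinely between consecutive integers.

Given $\vartheta\in\,]0,1]$ and $t_0\geq0$, define for $k\geq0$
\[
\ell_k=2^{-t_k}\,,\qquad r_k^{n-2}=\vartheta\,\ell_k^{n-1}\,,\qquad
t_{k+1}=t_k+r_k\,,\qquad Z_k=Z(t_k,\cdot)\,.
\]
We always take $t_0$ so large that $r_0\leq1/5$. We have $t_k\to\infty$, since otherwise the increments $r_k$ would be bounded away from zero. Moreover,
\begin{equation}\label{eq:geo}
\begin{gathered}
r_{k+1}<r_k\leq2r_{k+1}\,,\qquad r_k/\ell_k=(\vartheta\ell_k)^{1/(n-2)}\leq1\,,\\
|Z_k(y)-y|\leq\sqrt n\,\ell_k\,,\qquad |Z_{k+1}(y)-Z_k(y)|\leq\sqrt n\,r_k\,.
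\end{gathered}
\end{equation}
Let $\mathcal Q_k$ be the partition of $Q$ into dyadic cubes of side $2^{-\lceil t_k\rceil}\in[\ell_k/2,\ell_k]$. The map $Z_k$ is constant on each of these cubes.

Let $i(k)\in\{1,2\}$ have the parity of $k$, and let $\nu_k=(-1)^{k+1}(0,\dots,0,1)$. We denote by $P_k(y)$ the closed ball with center $Z_k(y)+4r_k\nu_k$ and radius $r_k$. It is contained in $K\cap D_{i(k)}$. Finally, we set
\[
U(x)=\int_QG(x,y)\,dy\,,\qquad
\Gamma=\{(x,JU(x)):\ x\in D_1\cup D_2\}\,.
\]

\begin{prop}\label{prop:src}
There exist $M,\Lambda\geq1$ and nonnegative functions $\mu_k\in C_c^\infty(\R^n)$, $k\geq-1$, with $\mu_{-1}=\mu_0=0$ and $\supp\mu_k\subseteq K\cap D_{i(k)}$, having the following properties. Set
\[
U_k=G\mu_k\,,\qquad E_k=\bigcup\{\supp\mu_j:\ j\leq k,\ i(j)=i(k)\}\,,
\]
and, for $k\geq0$, let $I_k$ be the segment from $U_{k-1}$ to $U_{k+1}$ and
\[
\Sigma_k=\{(x,JV(x)):\ x\in\supp\mu_k,\ V\in I_k\}\,.
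\]
Then:
\begin{enumerate}
\item[$(a)$] $0\leq U_k\leq M/2$, and $U_k\to U$ in $L^1(D)$ and in $C^1_{loc}(D_1\cup D_2)$;
\item[$(b)$] $\mu_k(x)<\Lambda(1+|\xi|^2)$ for all $(x,s,\xi)\in\Sigma_k$;
\item[$(c)$] $\Sigma_k\cap\Gamma=\emptyset$, and $\min\{|\xi|:(x,s,\xi)\in\Sigma_k\}\to\infty$;
\item[$(d)$] if $v$ is harmonic in $D\setminus E_{k-1}$ and coincides on $D_{i(k)}$ with some $V\in I_k$, then $V=U_{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\vartheta=1$. The constants $c,C$ below do not depend on $t_0$. Let $\varrho$ be a smooth probability density supported in the unit ball, and let $\varrho_{k,y}$ be its rescaling to a probability density on $P_k(y)$. For $k\geq1$ choose a closed ball
\[
T_k\subseteq\{r_k<x\cdot\nu_k<r_{k-1}\}
\]
centered on the vertical line through $Z_k(0)$. Choose a smooth function $\tau_k\not\equiv0$ supported in $T_k$ with $0\leq\tau_k\leq1$, and define
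\[
\mu_k=\int_Q\varrho_{k,y}\,dy+\tau_k\,.
\]
The term $\tau_k$ is needed only for $(d)$. Every $x\in\supp\mu_k$ satisfies
\begin{equation}\label{eq:supp}
x\cdot\nu_k\geq r_k\,,\qquad|x-Z_k(y)|\leq5r_k\quad\text{for some $y\in Q$}\,.
\end{equation}

Given $x$, the set $Q_x=\{y\in Q:|x-y|\leq2(\sqrt n+5)\ell_k\}$ has measure at most $C\ell_k^{n-1}=Cr_k^{n-2}$. For all $y$ we have $\varrho_{k,y}\leq Cr_k^{-n}$ and $G\varrho_{k,y}\leq Cr_k^{2-n}$. For $y\notin Q_x$ we have $\varrho_{k,y}(x)=0$ and $G\varrho_{k,y}(x)\leq C|x-y|^{2-n}$. Since $\int_Q|x-y|^{2-n}\,dy\leq C$, we get
\begin{equation}\label{eq:up}
\mu_k\leq Cr_k^{-2}\,,\qquad U_k\leq C\,.
\end{equation}
The measures $\mu_k\,dx$ converge weakly to $dy$, and their supports approach $\overline Q$. Assertion $(a)$ follows.

Let $x$ and $y$ be as in~\eqref{eq:supp}, and let $j=k\pm1$ with $j\geq1$. By~\eqref{eq:geo}, all points of $P_j(y)$ are within distance $Cr_k$ of $x$. The integral of $\mu_j$ over this ball is at least $(\ell_j/2)^{n-1}\geq c\,r_k^{n-2}$. Therefore Lemma~\ref{lem:grad} gives, if $t_0$ is large,
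\begin{equation}\label{eq:low}
-\nu_k\cdot\nabla U_j\geq c/r_k\qquad\text{on $\supp\mu_k$}\,.
\end{equation}
For $k\geq2$ the same inequality holds for every $V\in I_k$. Together with~\eqref{eq:up}, this proves the second part of $(c)$, and $(b)$ for $k\geq2$. We obtain $(b)$ for $k=1$ by increasing $\Lambda$ once $t_0$ is fixed.

On $D_1\cup D_2$ we have $U\geq c$ and
\[
|\partial_nU(x)|\leq C+C\int_Q|x_n|\,|x-y|^{-n}\,dy\leq C\,.
\]
So~\eqref{eq:low} shows that $\Sigma_k\cap\Gamma=\emptyset$ for $k\geq2$, if $t_0$ is large. For $k=1$, the equality $tJU_2(x)=JU(x)$ at some $x\in\supp\mu_1$ would give first $t\geq c$ and then $c/r_1\leq C$. This too is false if $t_0$ is large.

To prove $(d)$, write $V=(1-t)U_{k-1}+tU_{k+1}$ and consider
\[
O=\{x\in D:\ x\cdot\nu_{k+1}<r_k\}\,.
\]
This convex open set contains $D_{i(k)}$ and $T_{k+1}$, and it meets neither $E_{k-1}$ nor the balls $P_{k+1}(y)$. Hence $-\Delta(V-v)=t\,\tau_{k+1}$ in $O$. The function $V-v$ is harmonic in the connected set $O\setminus T_{k+1}$ and vanishes on $D_{i(k)}$, so it has compact support in $O$. Integration over $O$ gives $t=0$.
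\end{proof}

The limit $U$ cannot be reproduced by a source lying on one side of the hyperplane.

\begin{lem}\label{lem:notU}
If $\sigma\in L^1(K)$ is nonnegative and vanishes outside $D_{l'}$, then $G\sigma$ does not coincide with $U$ on $D_l$.
\end{lem}

\begin{proof}
Suppose it does. The function $G\sigma-U$ is harmonic in the connected set $D\setminus(K\cap\overline{D_{l'}})$, so it vanishes on $D\setminus K$. Take $\varphi\in C_c^\infty(D)$ equal to $x_n$ near $K$. Then
\[
\int x_n\,\sigma\,dx=\int\varphi\,\sigma\,dx-\int_Q\varphi\,dy
=-\int(G\sigma-U)\,\Delta\varphi\,dx=0\,.
\]
Hence $\sigma=0$, which is impossible since $U>0$.
\end{proof}

\section{Systems with exactly one solution}\label{s:one}

We keep the notation of Proposition~\ref{prop:src}. To a pair $F=(F_1,F_2)$ of functions on $\R^n\times\R^{n+1}$ we associate the system
\begin{equation}\label{eq:F}
v\in W^{1,2}_0(\Omega;\R^2)\,,\qquad
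-\Delta v_l=\psi(v_l/M)\,F_l(x,Jv_{l'})\,,\quad l=1,2\,.
\end{equation}
We will often use the following consequence of Proposition~\ref{prop:src}$(a)$, valid for $w\in W^{1,2}_0(\Omega)$ and any indices $p,q$:
\begin{equation}\label{eq:inactive}
-\Delta w=\psi(w/M)\,\mu\,,\quad0\leq\mu\leq\mu_p+\mu_q
\quad\Longrightarrow\quad w=G\mu\,.
\end{equation}
Indeed $w\leq U_p+U_q\leq M$, so that $\psi(w/M)=1$.

\begin{defn}
Let $k\geq0$ and $i=i(k)$. We say that $F$ is \emph{of order $k$} if:
\begin{enumerate}
\item[$(i)$] each $F_l$ is smooth, has compact support disjoint from $\Gamma$, and satisfies $0\leq F_l(x,s,\xi)\leq\Lambda(1+|\xi|^2)$;
\item[$(ii)$] $F_i(x,\cdot)=0$ for $x\notin E_k$ and $F_{i'}(x,\cdot)=0$ for $x\notin E_{k-1}$;
\item[$(iii)$] there exists $\varepsilon>0$ such that, for every $x\in D$,
\begin{alignat*}{2}
F_i(x,z)&=\mu_k(x)&\qquad&\text{if $|z-JU_{k-1}(x)|\leq\varepsilon$}\,,\\
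F_{i'}(x,z)&=\mu_{k-1}(x)&&\text{if $|z-JU_k(x)|\leq\varepsilon$}\,;
\end{alignat*}
\item[$(iv)$] the only solution of~\eqref{eq:F} is $v_i=U_k$, $v_{i'}=U_{k-1}$.
\end{enumerate}
\end{defn}

The pair $F=0$ is of order $0$. In general, $(iii)$ implies that the pair of functions in $(iv)$ is a solution, so $(iv)$ is a uniqueness statement. With $i=i(k)$, we set
\[
I_{k,i}=I_k\,,\qquad I_{k,i'}=\{U_k\}\,.
\]
Then $I_{k,l}$ is a segment of functions harmonic in $D_l$.

\begin{prop}\label{prop:step}
Let $F$ be of order $k$ and let $\delta>0$. There exists $\widehat F$ of order $k+1$ such that, for $l=1,2$:
\begin{enumerate}
\item[$(a)$] $|\widehat F_l-F_l|\leq\|F_l\|_\infty+\|\mu_k\|_\infty+\|\mu_{k+1}\|_\infty$;
\item[$(b)$] if $\widehat F_l(x,z)\neq F_l(x,z)$, then $x\in D_l$ and $d_{I_{k,l}}(x,z)\leq\delta$;
\item[$(c)$] each point of $\supp\widehat F_l\setminus\supp F_l$ is within distance $1$ of $\Sigma_k\cup\Sigma_{k+1}$.
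\end{enumerate}
\end{prop}

\begin{proof}
Write $i=i(k)$. The sets $\Sigma_j$ are compact. By Proposition~\ref{prop:src}$(b)$,$(c)$ we may suppose $\delta\leq1$ so small that, for $j=k$ and $j=k+1$, the closed $\delta$-neighborhood of $\Sigma_j$ does not meet $\Gamma$ and $\mu_j(x)\leq\Lambda(1+|\xi|^2)$ on it.

For $\eta\in\,]0,\delta]$ choose a smooth $\zeta:\R^n\times\R^{n+1}\to[0,1]$ such that, for $x\in E_k$,
\[
\zeta(x,z)=1\ \text{ if $d_{I_k}(x,z)\leq\eta/2$}\,,\qquad
\zeta(x,z)=0\ \text{ if $d_{I_k}(x,z)\geq\eta$}\,.
\]
For $\varepsilon\in\,]0,\delta]$ let $\lambda$ be given by Lemma~\ref{lem:slow} with $l=i'$ and $E=E_{k+1}$. Put $\tilde\lambda(x,z)=\lambda(|z-JU_k(x)|)$ and define
\[
\widehat F_i=(1-\zeta)F_i+\zeta\mu_k\,,\qquad
\widehat F_{i'}=(1-\tilde\lambda)F_{i'}+\tilde\lambda\mu_{k+1}\,,
\]
both functions being zero for $x\notin K$. The support of $\zeta\mu_k$ lies in the closed $\delta$-neighborhood of $\Sigma_k$. Since $U_k\in I_{k+1}$, the support of $\tilde\lambda\mu_{k+1}$ lies in that of $\Sigma_{k+1}$. Moreover,
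\begin{equation}\label{eq:tube}
\widehat F_i(x,z)=\mu_k(x)\qquad\text{if $x\in D$ and $d_{I_k}(x,z)\leq\eta/2$}\,.
\end{equation}
Therefore $(a)$--$(c)$ hold, and so do conditions $(i)$--$(iii)$ for the order $k+1$. It remains to choose first $\eta$ and then $\varepsilon$ so that $(iv)$ holds.

\smallskip
\emph{Step 1. If $\eta$ is small, the only solution of the system associated with $\widehat F_i$ and $F_{i'}$ is $v_i=U_k$, $v_{i'}=U_{k-1}$.}

Otherwise there are $\eta_j\to0$ and corresponding solutions $v^j$ different from this one. Their Laplacians are bounded in $L^\infty(K)$. Along a subsequence, $v^j\to v$ in $C^1(\overline D)$ and in $W^{1,2}_0(\Omega)$, and $v_{i'}$ is harmonic in $D\setminus E_{k-1}$.

We claim that $v_{i'}$ coincides on $D_i$ with an element of $I_k$. If not, Lemma~\ref{lem:uc} shows that, for a.e.\ $x\in E_k$, the factor $\zeta$ vanishes at $(x,Jv^j_{i'}(x))$ for large $j$. By dominated convergence, $v$ solves the system associated with $F$. Then $v_{i'}=U_{k-1}\in I_k$, which is absurd.

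By Proposition~\ref{prop:src}$(d)$ we infer that $v_{i'}=U_{k-1}$ on $D_i$. For large $j$, conditions $(ii)$ and $(iii)$ give $F_i(x,Jv^j_{i'})=\mu_k$, and so $\widehat F_i(x,Jv^j_{i'})=\mu_k$. By~\eqref{eq:inactive} we get $v^j_i=U_k$. Using $(iii)$ and~\eqref{eq:inactive} again, we get $v^j_{i'}=U_{k-1}$. This contradicts the choice of $v^j$.

\smallskip
\emph{Step 2. Fix $\eta$ as in Step 1. If $\varepsilon$ is small, the only solution of the system associated with $\widehat F$ is $v_i=U_k$, $v_{i'}=U_{k+1}$.}

Otherwise there are $\varepsilon_j\to0$, with cut-off functions $\lambda_j$, and corresponding solutions $v^j$ different from this one. As before we may suppose that $v^j\to v$ in $C^1(\overline D)$ and in $W^{1,2}_0(\Omega)$. Put
\[
h_j=v^j_i-U_k\,,\qquad\alpha_j(x)=\lambda_j(|Jh_j(x)|)\,.
\]
By Lemma~\ref{lem:cap}, the restriction of $h_j$ to $D_{i'}$ belongs to $\mathcal H_{i'}$.

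We claim that $v_i=U_k$ on $D_{i'}$. If not, Lemma~\ref{lem:uc} gives $\alpha_j\to0$ a.e.\ in $D_{i'}$. Then $v$ solves the system of Step 1, whence $v_i=U_k$, which is absurd.

For large $j$, conditions $(ii)$ and $(iii)$ now give $F_{i'}(x,Jv^j_i)=\mu_{k-1}$. By~\eqref{eq:inactive},
\begin{equation}\label{eq:mix}
v^j_{i'}=G\bigl[(1-\alpha_j)\mu_{k-1}+\alpha_j\mu_{k+1}\bigr]\,.
\end{equation}
By Lemma~\ref{lem:slow}, a subsequence of $(\alpha_j)$ converges in $L^1(E_{k+1})$ to a \emph{constant} $t\in[0,1]$. Thus $v_{i'}=(1-t)U_{k-1}+tU_{k+1}\in I_k$. Since $\eta$ is fixed, \eqref{eq:tube} yields $\widehat F_i(x,Jv^j_{i'})=\mu_k$ for large $j$, and hence $v^j_i=U_k$. Then $\alpha_j\equiv1$, and~\eqref{eq:mix} becomes $v^j_{i'}=U_{k+1}$. This contradicts the choice of $v^j$.
\end{proof}

We also need a stability property.

\begin{lem}\label{lem:stab}
Let $F$ be of order $k$, let $\bar v$ be the solution of~\eqref{eq:F} and let $\varepsilon>0$. There exists $\gamma>0$ with the following property. If $v\in W^{1,2}_0(\Omega;\R^2)$ satisfies
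\[
-\Delta v_l=\psi(v_l/M)\,F_l(x,Jv_{l'})+e_l\,,\qquad l=1,2\,,
\]
with $e_l\in L^1(K)$ and $\|e_l\|_1\leq\gamma$, then $\|v-\bar v\|_{L^1(D)}\leq\varepsilon$.
\end{lem}

\begin{proof}
Let $v^j$ satisfy these equations with $\|e^j_l\|_1\to0$. Then $Ge^j_l\to0$ in $W^{1,1}(D)$, while $v^j_l-Ge^j_l$ is the potential of a bounded sequence in $L^\infty(K)$. Along a subsequence, these potentials converge in $C^1(\overline D)$ and in $W^{1,2}_0(\Omega)$ to some $v_l$, and $Jv^j_l\to Jv_l$ in $L^1(D)$ and a.e.\ in $D$. By dominated convergence $v$ solves~\eqref{eq:F}, so $v=\bar v$. The assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For $k\geq0$ and $l=1,2$ set
\begin{gather*}
\varepsilon_k=\frac1{k+1}+\max_{|j-k|\leq1}\|U_j-U\|_{L^1(D)}\,,\\
\mathcal C_{k,l}=\{h\in\mathcal H_l:\ \|h-U\|_{L^1(D_l)}\geq\varepsilon_k\}\,.
\end{gather*}
Then $\varepsilon_k\to0$, and $\mathcal C_{k,l}$ is compact and disjoint from $I_{k,l}$.

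We define inductively pairs $F^k$ of order $k$, starting from $F^0=0$. Given $F^k$, let $\gamma_k$ be provided by Lemma~\ref{lem:stab} with $\varepsilon=\varepsilon_k$. If $k\geq1$, we also require $\gamma_k\leq\gamma_{k-1}/2$. Let $F^{k+1}$ be given by Proposition~\ref{prop:step} with $\delta=\delta_k\leq\varepsilon_k$. The bound in part $(a)$ of that proposition does not depend on $\delta$. Therefore, by part $(b)$ and Lemma~\ref{lem:uc}, we can take $\delta_k$ so small that
\begin{equation}\label{eq:small}
\int_{D_l}\bigl|F^{k+1}_l(x,Jh)-F^k_l(x,Jh)\bigr|\,dx\leq\frac{\gamma_k}2
\qquad\text{for $l=1,2$ and $h\in\mathcal C_{k,l}$}\,.
\end{equation}

\begin{lem}\label{lem:limit}
The sequence $(F^k_l)$ is eventually constant on each compact subset of $\R^n\times\R^{n+1}$. Its limit $F_l$ is smooth and satisfies
\[
0\leq F_l(x,s,\xi)\leq\Lambda(1+|\xi|^2)\,.
\]
Moreover, $F_l(x,s,\xi)=0$ if $x\notin K\cap D_l$ or $s\geq2M$.
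\end{lem}

\begin{proof}
Let $X$ be compact. By Propositions~\ref{prop:src}$(c)$ and~\ref{prop:step}$(c)$, there exists $k_0$ such that
\[
X\cap\supp F^k_l\subseteq Y:=\supp F^{k_0}_l\qquad\text{for all $k\geq k_0$}\,.
\]
The set $Y$ is a compact subset of $D_l\times\R^{n+1}$ disjoint from $\Gamma$, so $|z-JU(x)|$ is bounded away from zero on $Y$. Since $U_k\to U$ in $C^1_{loc}(D_l)$ and $\delta_k\to0$, we have $d_{I_{k,l}}>\delta_k$ on $Y$ for large $k$. By Proposition~\ref{prop:step}$(b)$ it follows that $F^{k+1}_l=F^k_l$ on $Y$, hence on $X$.

On every $\Sigma_k$ we have $s\leq M/2$, so $s\leq M/2+1<2M$ on $\supp F^k_l$. The other properties are inherited from $F^k_l$.
\end{proof}

\begin{prop}\label{prop:none}
The system~\eqref{eq:F} associated with the limit pair $F$ has no solution.
\end{prop}

\begin{proof}
Let $v$ be a solution. By Lemma~\ref{lem:cap}, the restriction of $v_{l'}$ to $D_l$ belongs to $\mathcal H_l$, and by Lemma~\ref{lem:notU} it is different from $U$. Hence it belongs to $\mathcal C_{k,l}$ for $l=1,2$ and all large $k$. For such $k$, \eqref{eq:small} gives
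\[
\int_{D_l}\bigl|F_l(x,Jv_{l'})-F^k_l(x,Jv_{l'})\bigr|\,dx
\leq\sum_{j\geq k}\frac{\gamma_j}2\leq\gamma_k\,.
\]
By the choice of $\gamma_k$, the function $v$ is within distance $\varepsilon_k$ in $L^1(D)$ of the solution associated with $F^k$, whose components are $U_k$ and $U_{k-1}$. Letting $k\to\infty$, we obtain $v_1=v_2=U$ a.e.\ in $D$. This contradicts Lemma~\ref{lem:notU}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The solution $\omega\in W^{1,2}_0(\Omega)$ of $-\Delta\omega=1$ is smooth and positive in $\Omega$. Choose $\kappa>0$ with $2M\kappa\leq\min_K\omega$, and define
\[
H_l(x,s,\xi)=\kappa\,\psi\Bigl(\frac{\omega(x)-s_l}{\kappa M}\Bigr)\,
F_l\Bigl(x,\frac{\omega(x)-s_{l'}}{\kappa},\frac{\nabla\omega(x)-\xi_{l'}}{\kappa}\Bigr)
\]
for $x\in\Omega$, and $H_l=0$ for $x\notin\Omega$. By Lemma~\ref{lem:limit}, the function $H_l$ is smooth and satisfies $0\leq H_l\leq\beta(1+|\xi_{l'}|^2)$ for some $\beta$. It vanishes if $s_l\leq0$ or $s_{l'}\leq0$.

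If $u$ were a weak solution, then $v_l=(\omega-u_l)/\kappa$ would solve~\eqref{eq:F}. This is impossible by Proposition~\ref{prop:none}.
\end{proof}

\section{Proof of Theorem~\ref{thm:quad}}

We use again the balls $P_k(y)$, $k\geq1$, now with a small $\vartheta$. A third unknown will select the values of $k$ for which they carry a source. Let $P_k'(y)$ be the ball concentric with $P_k(y)$ of radius $r_k/2$, let $|P_k'|$ be its volume, and set
\[
S_k=\bigcup_{y\in Q}P_k(y)\,,\qquad S_k'=\bigcup_{y\in Q}P_k'(y)\,.
\]
In this section all the indices of these sets are understood to be at least $1$.

\begin{lem}\label{lem:lit}
One can choose $\vartheta$, $t_0$ and $c_0\in\,]0,1]$ so that the following holds for every $j\geq1$. Let $\sigma\in L^1(K)$ be nonnegative and vanish outside
\[
\bigcup\{S_q:\ |q-j|\leq6,\ i(q)=i(j)\}\,.
\]
Suppose that $v=G\sigma\leq2$ and that, for every $y\in Q$, we have $v\geq1/4$ on at least half of $P'_j(y)$ in measure. Then
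\[
v\geq c_0\ \text{ on $K$}\,,\qquad
1+|\nabla v|^2\geq c_0\,r_q^{-2}\ \text{ on $S_q$ for $q=j\pm1$}\,.
\]
\end{lem}

\begin{proof}
Write $r=r_j$ and $\ell=\ell_j$. For $|q-j|\leq6$, the numbers $r_q$ and $\ell_q$ are comparable with $r$ and $\ell$. Since $v\leq2$, \eqref{eq:G} gives $\|\sigma\|_1\leq C$ and shows that $\sigma$ has integral at most $Cr^{n-2}$ on each ball $P_q(y)$.

Fix $y_0\in Q$ and $L\geq2$, and let $x_0$ be the center of $P_j(y_0)$. Write $\sigma=\sigma'+\sigma''$, where $\sigma'$ is the restriction of $\sigma$ to $\{|x-x_0|\leq Lr\}$. We estimate $G\sigma''(x)$ for $x\in P_j'(y_0)$.

The balls $P_q(y)$ are indexed by the cubes of $\mathcal Q_q$, and all points of $P_q(y)$ are within distance $C_1\ell$ of $y$, where $C_1$ depends only on $n$. At most $C$ cubes come within distance $2C_1\ell$ of $x$, and their balls contribute at most $CL^{2-n}$. The remaining balls contribute at most
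\[
C\,r^{n-2}\ell^{1-n}\int_Q|x-y|^{2-n}\,dy\leq C\vartheta\,.
\]
Fix $L$ and $\vartheta$ so that the total is at most $1/8$. Then fix $t_0$ so that $Lr_k\leq\ell_k$ for all $k$.

We now have $G\sigma'\geq1/8$ on half of $P_j'(y_0)$. Integration over this ball gives $c\,r^n\leq Cr^2\|\sigma'\|_1$, that is,
\[
\|\sigma'\|_1\geq c\,r^{n-2}\,.
\]
The partition $\mathcal Q_j$ has at least $\ell^{1-n}$ cubes, and the corresponding balls of radius $Lr$ have bounded overlap. Hence $\|\sigma\|_1\geq c\vartheta$, and so $v\geq c\vartheta$ on $K$. Finally, for $q=j\pm1$ and $x\in P_q(y_0)$, Lemma~\ref{lem:grad} with $R=CLr$ gives $|\nabla v(x)|\geq cL^{-n}r^{-1}-C$. Both assertions follow if $c_0$ is small.
\end{proof}

Consider the functions $\sigma\in L^\infty(K)$ with $0\leq\sigma\leq9$. By~\eqref{eq:G} we have $\|\sigma\|_1\leq C\min_KG\sigma$. By H\"older's inequality, $\max_KG\sigma\to0$ uniformly as $\|\sigma\|_1\to0$. Set $a_j=+\infty$ for $j\leq0$. We can then choose a strictly decreasing sequence $(a_j)_{j\geq1}$, tending to $0$, such that for all these $\sigma$ and all $j\geq1$
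\begin{equation}\label{eq:addr}
\min_KG\sigma<a_j\quad\Longrightarrow\quad
\max_KG\sigma<a_{j-1}\ \text{ and }\ \|\sigma\|_1<\tfrac12|P'_{j+1}|\,.
\end{equation}
For $j\geq1$ take smooth functions $b_j,\alpha_j:\R\to[0,1]$ with
\begin{alignat*}{2}
b_j&=1\ \text{ on $[a_j,a_{j-2}[$}\,,&\qquad
b_j&=0\ \text{ outside $]a_{j+1},a_{j-3}[$}\,,\\
\alpha_j&=1\ \text{ on $[a_{j+2},a_{j-4}[$}\,,&
\alpha_j&=0\ \text{ outside $]a_{j+3},a_{j-5}[$}\,.
\end{alignat*}
At each point at most eight of the $b_j$ and eight of the $\alpha_j$ are nonzero. Also, each $x$ belongs to only finitely many $S_j$, because $3r_j\leq|x_n|\leq5r_j$ on $S_j$. Thus the sums below are bounded, measurable in $x$ and smooth in the other variables. Set
\[
A_l(x,w)=\frac{2n}{c_0}\sum_{i(j)=l}\one_{S_j}(x)\,\alpha_j(w)\,,\qquad l=1,2\,.
\]

\begin{prop}\label{prop:three}
There is no $(v_1,v_2,w)\in W^{1,2}_0(\Omega;\R^3)$ such that
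\begin{align*}
-\Delta v_l&=A_l(x,w)\,\psi(v_l)\bigl(r_1^{-2}+|\nabla v_1|^2+|\nabla v_2|^2+|\nabla w|^2\bigr)\,,\quad l=1,2\,,\\
-\Delta w&=\one_K\,\psi\bigl(2(v_1+v_2)/c_0\bigr)
+\sum_{j\geq1}\one_{S_j'}\,b_j(w)\,\psi(4v_{i(j)})\,.
\end{align*}
\end{prop}

\begin{proof}
Let $(v_1,v_2,w)$ be a solution and put $\sigma=-\Delta w$. Then $0\leq\sigma\leq9$, and $0\leq v_l\leq2$ by Lemma~\ref{lem:cap}. If $\sigma=0$, then $w=0$, hence $v_1=v_2=0$, and the last equation gives $\sigma=\one_K$. So $\sigma\neq0$, and $\min_Kw>0$.

Let $k\geq1$ be the least index with $\min_Kw\geq a_k$. By~\eqref{eq:addr} we have $a_k\leq w<a_{k-2}$ on $K$. Therefore, on $K$,
\begin{gather*}
b_k(w)=1\,,\qquad b_j(w)=0\ \text{ if $|j-k|>2$}\,,\\
\alpha_j(w)=1\ \text{ if $|j-k|\leq2$}\,,\qquad
\alpha_j(w)=0\ \text{ if $|j-k|>4$}\,.
\end{gather*}
Call an index $q$ \emph{active} if $v_{i(q)}\geq3/4$ a.e.\ on $S_q'$. We claim that $q$ is active whenever $|q-k|\leq2$ and
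\begin{equation}\label{eq:trig}
r_1^{-2}+|\nabla v_1|^2+|\nabla v_2|^2\geq c_0\,r_q^{-2}\qquad\text{a.e.\ on $S_q$}\,.
\end{equation}
Indeed, let $x_0$ be the center of a ball $P_q(y)$, and put $p(x)=1-|x-x_0|^2/r_q^2$. On the part of the ball where $v_{i(q)}<p$ we have $-\Delta v_{i(q)}\geq2nr_q^{-2}=-\Delta p$. Testing with $(p-v_{i(q)})^+$ gives $v_{i(q)}\geq p$, which proves the claim.

If $k=1$, then~\eqref{eq:trig} holds for $q=1$, so $k$ is active. If $k\geq2$, then $\|\sigma\|_1<|P_k'|/2$ by~\eqref{eq:addr}, while $\sigma\geq1$ on $S_k'\cap\{v_{i(k)}\leq1/4\}$. In both cases Lemma~\ref{lem:lit} applies with $j=k$ and $v=v_{i(k)}$. It gives $v_1+v_2\geq c_0$ on $K$ and shows, through~\eqref{eq:trig}, that $k+1$ is active.

In the same way, the lemma applies to every active $j$ with $|j-k|\leq2$, and shows that the neighbors of $j$ in this range are active. Hence all the indices in this range are active. Every term in the equation for $w$ now vanishes. Thus $\sigma=0$, a contradiction.
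\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Take $\varphi\in C_c^\infty(\Omega)$ with $\varphi=2$ on $D$. For $l=1,2$ set
\[
B_l(x,s)=A_l(x,s_3)\,\psi(2-s_l)\,,\qquad
g_l(x,s)=-\Delta\varphi(x)-r_1^{-2}B_l(x,s)\,.
\]
Let $B_3=0$, and let $g_3$ be the right hand side of the last equation of Proposition~\ref{prop:three}, evaluated at $v_l=2-s_l$ and $w=s_3$. These are bounded Carath\'eodory functions, smooth in $s$. Since $B_l\geq0$ and $B_l=0$ for $s_l\leq0$, we have $B_l(x,s)\,s_l\geq0$.

If $u$ were a weak solution, then $(\varphi-u_1,\varphi-u_2,u_3)$ would solve the system of Proposition~\ref{prop:three}, which is impossible.
\end{proof}

\end{document}
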